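\documentclass[a4paper,fleqn,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\chamber}{i\mathfrak{t}^*_+}
\newcommand{\ed}{\mathop{}\!\mathrm{d}}
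\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\minor}{pm}

\title{Sharp uniform large deviation bounds\\ for moment map estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Measuring highest weight vectors in the $m$th tensor power of a representation of a compact connected Lie group gives an estimate of the moment map of a state. We prove that the estimate falls within distance $O(1/m)$ of any point $x$ with probability at least $cm^{-d/2}e^{-mI(x)}$, and that $e^{mI}$ has expectation at most $Cm^{d/2}$. Here $I$ is the large deviation rate function and $d$ is the dimension of the image of the group in the projective unitary group. The state is arbitrary, the constants depend only on the representation, and both exponents are optimal. On a sublattice of the possible outcomes we determine the probability density up to a constant factor.
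\end{abstract}

\section{Introduction}

This paper is about the accuracy, at a finite number of copies, of the large deviation approximation for tensor powers of a representation. The model is the classical method of types \cite{csiszar}. For $m$ samples from a distribution $p$ on a finite set, a type $q$ occurs with probability $e^{-mD(q\|p)}$ up to a polynomial factor, and this factor is bounded independently of $p$ and $q$. We prove a statement of this kind, with the best possible power of $m$, for every unitary representation of a compact connected Lie group.

Large deviations of the isotypic decomposition of tensor powers were studied by Ceg\l a, Lewis and Raggio \cite{clr} and by Duffield \cite{duffield}, and Tate and Zelditch \cite{tz} found precise asymptotics for the multiplicities. For the standard representation of a unitary group, Keyl and Werner \cite{kw} used this decomposition to estimate the spectrum of a state, and Keyl \cite{keyl} extended the measurement to an estimator of the state itself.

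The general setting is due to Botero, Christandl and Vrana \cite{bcv} and to Franks and Walter \cite{fw}. Let $K$ be a compact connected Lie group with Lie algebra $\fk$, let $\pi:K\to U(\cH)$ be a finite dimensional representation, and let $\rho$ be a state on $\cH$. Write $\rho_h=\pi(h)^*\rho\pi(h)$ for $h\in K$. For a dominant weight $\lambda$, let $\cH_\lambda$ be the irreducible representation with highest weight $\lambda$, and let $P_\rho(m,\lambda)$ be the expectation in $\rho^{\otimes m}$ of the projection onto the highest weight vectors of weight $\lambda$ in $\cH^{\otimes m}$. The outcome of the estimator is a point of $i\fk^*$ with distribution
\begin{equation}\label{eq:mu}
\mu_m(A)=\sum_\lambda\dim\cH_\lambda\int_K 1_A\Big(h\cdot\frac{\lambda}{m}\Big)P_{\rho_h}(m,\lambda)\ed h .
\end{equation}
It converges in probability to the moment map value $J(\rho)$. Let $\mathfrak{a}=i\mathfrak{t}$, where $\mathfrak{t}$ is the Lie algebra of a maximal torus, and let $N$ be the maximal unipotent subgroup of the complexification that belongs to the closed positive Weyl chamber $\chamber$. For $x_0\in\chamber$ and $h\in K$ the rate function is
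\begin{equation}\label{eq:rate}
I_\rho(h\cdot x_0)=\sup_{\substack{b=\exp(Y/2)n\\ Y\in\mathfrak{a},\ n\in N}}\pair{x_0}{Y}-\ln\Tr\pi(b)^*\rho_h\pi(b).
\end{equation}

The main theorem of \cite{bcv} is the large deviation principle for faithful $\rho$. Its upper bound holds for all states, with prefactor $(m+1)^{\dim\cH(\dim\cH+1)/2}$. Franks and Walter \cite{fw} proved that for every state and every rational $x_0\in\chamber$
\begin{equation}\label{eq:fw}
\limsup_{m\to\infty}\frac1m\ln P_\rho(m,mx_0)=-I_\rho(x_0),
\end{equation}
and noted that this leads to a large deviation principle without faithfulness. These lower bounds are asymptotic. They do not control how the convergence depends on the state and on the point.

Let $d$ be the dimension of the image of $K$ in the projective unitary group of $\cH$, so that $d\le\min\{\dim K,(\dim\cH)^2-1\}$. We write $B_r(x)$ for the open ball in a fixed invariant Euclidean norm on $i\fk^*$.

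\begin{theorem}[Uniform large deviation bounds]\label{thm:main}
There are constants $R,c,C>0$, depending only on $K$, $\pi$ and the norm, such that the following hold for every state $\rho$ and every $m\ge1$.
\begin{enumerate}[(i)]
\item\label{it:upper} The rate function is finite $\mu_m$-almost everywhere, and
\begin{equation}
\int e^{mI_\rho(x)}\ed\mu_m(x)\le Cm^{d/2}.
\end{equation}
\item\label{it:lower} For every $x\in i\fk^*$,
\begin{equation}
\mu_m\big(B_{R/m}(x)\big)\ge c\,m^{-d/2}e^{-mI_\rho(x)}.
\end{equation}
\end{enumerate}
\end{theorem}

Both exponents are optimal for every representation, and if $d>0$ then so is the order $1/m$ of the radius (Proposition~\ref{prop:optimal}). Markov's inequality turns the theorem into a statement about arbitrary events.

\begin{corollary}\label{cor:ldp}
For a Borel set $A\subseteq i\fk^*$ let $A_m=\{x\mid B_{R/m}(x)\subseteq A\}$. For every state and every $m\ge1$,
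\begin{equation}
c\,m^{-d/2}e^{-m\inf_{A_m}I_\rho}\le\mu_m(A)\le Cm^{d/2}e^{-m\inf_AI_\rho}.
\end{equation}
In particular the large deviation principle holds for every state.
\end{corollary}

The last assertion follows because each point of an open set $A$ lies in $A_m$ for all large $m$. In \cite{bcv} it was conjectured that $I_\rho$ is continuous on the set where it is finite, which would also have implied this assertion. Example~\ref{ex:discontinuous} shows that the conjecture is false.

Our second theorem identifies the density in \eqref{eq:mu} up to a constant factor. By a \emph{tilted state} of $\rho$ at $x_0$ we mean a limit of the normalised operators $\pi(b)^*\rho\pi(b)$ along a sequence that approaches the supremum $I_\rho(x_0)<\infty$. For $X\in\fk$, let $V_\sigma(X)$ and $V_\lambda(X)$ be the variances of the observable $iX$ in a state $\sigma$ and in the highest weight vector of $\cH_\lambda$. We view these quadratic forms as symmetric operators on $\fk$.

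\begin{theorem}[Local estimate]\label{thm:local}
There are an integer $k_0\ge1$ and constants $c,C>0$, depending only on $K$, $\pi$ and the norm, with the following property. Let $\rho$ be a state, $m\ge1$, and $\lambda$ a dominant weight. If $I_\rho(\lambda/m)=\infty$, then $P_\rho(m,\lambda)=0$. Otherwise, let $\sigma$ be a tilted state of $\rho$ at $\lambda/m$ and put
\begin{equation}
S=\frac{\dim\cH_\lambda}{\sqrt{\det(\id+mV_\sigma+V_\lambda)}}\,e^{-mI_\rho(\lambda/m)}.
\end{equation}
Then $P_\rho(m,\lambda)\le CS$. If $k_0$ divides $m$ and $\lambda/k_0$ is an integral weight, then also
\begin{equation}\label{eq:locallower}
P_\rho(m,\lambda)\ge cS\qquad\text{and}\qquad P_\rho(m,\lambda)\ge c\dim\cH_\lambda\,m^{-d/2}e^{-mI_\rho(\lambda/m)}.
\end{equation}
\end{theorem}

This is an estimate of Bahadur--Rao type \cite{br} that remains valid on the walls of the Weyl chamber, on the boundary of the moment polytope, and for degenerate states. Some divisibility condition is necessary, since odd tensor powers of the standard representation of $SU(2)$ contain no invariants. The constants in both theorems come from a compactness argument and are not explicit.

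The main difficulty is that Laplace's method for $P_\sigma(m,\lambda)$ is not uniform near states where the stabiliser jumps. We split an arbitrary sequence of vectors into finitely many scales along a chain of subgroups and integrate out the unbounded scales. What remains is an integral of the same kind over a smaller group, and invariant theory shows that it is positive. To reach all $x$ and all $m$ we use a randomised rounding whose expected cost is bounded, and an operator inequality that absorbs a bounded number of leftover copies.

Section~\ref{sec:prelim} collects notation and standard facts. In Section~\ref{sec:bounds} we discuss tilted states (Section~\ref{sec:tilt}), prove the basic integral estimate (Section~\ref{sec:integral}), and deduce Theorem~\ref{thm:local} (Section~\ref{sec:local}) and the upper bound (Section~\ref{sec:upper}). The lower bound occupies Sections~\ref{sec:round} and~\ref{sec:lower}, and Section~\ref{sec:optimal} treats optimality.

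\paragraph{Related work.}
The closest earlier result is \cite{fw}. There \eqref{eq:fw} is proved by tilting and applying Laplace's method to a fixed vector, which gives a polynomial prefactor whose exponent and constant depend on that vector. We start from the same integral formula. The case $x_0=0$ of \eqref{eq:fw} also follows from work of Zhang \cite{zhang}. Tilting by the complexified group appears in both \cite{bcv} and \cite{fw}. For the standard representation of a unitary group the density is explicit. In that case Grootveld \cite{grootveld} developed a quantum method of types, and Grootveld, Maloney, Pollack and Wu \cite{gmpw} proved that Keyl's rate function is optimal among covariant schemes. Our integrals are equivariant Szeg\H{o} kernels on the diagonal. For powers of a fixed line bundle these were expanded at regular values of the moment map by Paoletti \cite{paoletti} and by Ma and Zhang \cite{mz}, and Galasso \cite{galasso} recently studied scaling limits near singular points. Here the line bundle varies as well, and we need bounds that hold simultaneously at all distances from all singular strata.

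\section{Preliminaries}\label{sec:prelim}

Hilbert spaces have finite dimension, inner products are linear in the second argument, $0\in\NN$, and Haar measures have total mass one. We write $gw$ and $Xw$ for the actions of a group and of its Lie algebra. The letters $c,C$ denote positive constants that may change from line to line and depend only on the fixed groups, representations and norms. We write $f\asymp f'$ if $cf\le f'\le Cf$. For the structure theory we refer to \cite{knapp}.

\subsection{Weights and variances}

Let $G$ be the complexification of $K$, and let $B\supseteq N$ be the Borel subgroup with maximal torus $T=B\cap K$. The antiautomorphism $g\mapsto g^*$ of $G$ acts as the adjoint in unitary representations of $K$. We write the Iwasawa decomposition as $g=k\exp(a(g))n$ with $a(g)\in\mathfrak{a}$. The invariant inner product on $i\fk^*$ is denoted by $(\cdot,\cdot)$, and it identifies $i\mathfrak{t}^*$ with a subspace.

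Let $\Lambda_+$ be the monoid of dominant integral weights, and fix generators $\omega_1,\dots,\omega_l$ of it. They span $\chamber$ as a cone. A unit highest weight vector $v_\lambda\in\cH_\lambda$ satisfies $\norm{gv_\lambda}^2=e^{2\pair{\lambda}{a(g)}}$. If $\lambda=\sum n_i\omega_i$, we may identify $v_\lambda$ with $\bigotimes v_{\omega_i}^{\otimes n_i}$. Weyl's dimension formula gives
\begin{equation}\label{eq:weyl}
\dim\cH_\lambda\asymp\prod_{\alpha>0}\big(1+(\lambda,\alpha)\big),
\end{equation}
where the product is over the positive roots.

For a unit vector $w$ in a unitary representation and $X\in\fk$, put
\begin{equation}
\pair{J(w)}{X}=\pair{w}{Xw},\qquad V_w(X)=\norm{Xw}^2-|\pair{w}{Xw}|^2 .
\end{equation}
For a state we define $J$ and $V$ by any purification. Both are additive under tensor products. We have $J(v_\lambda)=\lambda$. The form $V_\lambda=V_{v_\lambda}$ is additive in $\lambda$, so $\norm{V_\lambda}\le C\norm{\lambda}$.

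Let $\fk_0$ be the ideal of those elements of $\fk$ that act on $\cH$ as scalars, so that $d=\dim\fk/\fk_0$. The rank $r$ of $\fk/\fk_0$ is the dimension of the affine span of the weights of $\cH$, and $\fk/\fk_0$ has $(d-r)/2$ positive roots. If $\cH_\lambda$ occurs in $\cH^{\otimes m}$, then $\norm{\lambda}\le Cm$ and $\fk_0$ acts on $\cH_\lambda$ by scalars. For such $\lambda$ and any state $\sigma$ on $\cH$ it follows that
\begin{equation}\label{eq:polybounds}
\dim\cH_\lambda\le Cm^{(d-r)/2},\qquad\det(\id+mV_\sigma+V_\lambda)\le Cm^d .
\end{equation}

\subsection{The measurement and the rate function}

For a unitary representation $\cK$, let $p_{\lambda,\cK}$ be the orthogonal projection onto its space of highest weight vectors of weight $\lambda$. The measurement is
\begin{equation}
E_\cK(A)=\sum_\lambda\dim\cH_\lambda\int_K1_A(h\cdot\lambda)\,h\,p_{\lambda,\cK}\,h^{-1}\ed h .
\end{equation}
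It respects direct sums, and $\mu_m(A)=\Tr\rho^{\otimes m}E_{\cH^{\otimes m}}(mA)$. Replacing $\rho$ by $\rho_h$ moves both $\mu_m$ and $I_\rho$ by $h^{-1}$. It is shown in \cite{bcv} that $I_\rho$ is well defined, nonnegative and lower semicontinuous.

We use the shifting trick of Mumford and Brion \cite{ness,brion}, as in \cite{fw}. Let $W_0=\cH\otimes\CC^{\dim\cH}$, with $K$ acting on the first factor. For $1\le i\le l$ let $W_i$ be the conjugate space of $\cH_{\omega_i}$, on which $G$ acts by $g\bar v=\overline{(g^*)^{-1}v}$. For a tuple $w=(w_0,\dots,w_l)$ of unit vectors $w_i\in W_i$, and for $n\in\NN^{l+1}$ and $\xi\in\RR_{\ge0}^{l+1}$, define
\begin{equation}
A_w(n)=\int_K\prod_{i=0}^l\pair{w_i}{uw_i}^{n_i}\ed u,\qquad
\Phi_w(\xi)=\inf_{g\in G}\sum_{i=0}^l\xi_i\ln\norm{gw_i}^2 .
\end{equation}
Put $\lambda(\xi)=\sum_{i\ge1}\xi_i\omega_i$. Let $w^\rho$ be a tuple in which $w_0$ purifies $\rho$ and $w_i=\overline{v_{\omega_i}}$ for $i\ge1$. Then $J(w_i)=-\omega_i$ and $V_{w_i}=V_{\omega_i}$ for $i\ge1$. For $n_0,\xi_0>0$ we have
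\begin{equation}\label{eq:shift}
P_\rho(n_0,\lambda(n))=\dim\cH_{\lambda(n)}\,A_{w^\rho}(n),\qquad
\Phi_{w^\rho}(\xi)=-\xi_0I_\rho\big(\lambda(\xi)/\xi_0\big).
\end{equation}
The first identity is Schur orthogonality. For the second, write $g=kb^*$ with $k\in K$ and $b=\exp(Y/2)n'$, $n'\in N$. Then $\norm{gw_0}^2=\Tr\pi(b)^*\rho\pi(b)$, and $\norm{gw_i}^2=e^{-\pair{\omega_i}{Y}}$ for $i\ge1$.

\subsection{Semi-invariants}

Let $H$ be a compact Lie group, possibly disconnected, acting unitarily on $W$. We use the following standard facts.
\begin{itemize}
\item The stabilisers of the points of $W$ fall into finitely many conjugacy classes \cite[Chapter IV]{bredon}.
\item The algebra of invariant polynomials is finitely generated, and it separates disjoint closed subvarieties that are invariant under the complexification $H_\CC$ \cite[Chapter 1]{git}.
\item If $\pair{w}{Xw}=0$ for all $X\in\fh$, then the $H_\CC$-orbit of $w$ is closed \cite{kn}.
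\end{itemize}

\begin{definition}
A pair $(w,\chi)$ consisting of a vector $w\in W$ and a character $\chi:H\to U(1)$ is \emph{balanced} if $\pair{w}{Xw}=T_e\chi(X)$ for every $X\in\fh$. For such a pair we set
\begin{equation}
F_{w,\chi}(u)=\overline{\chi(u)}\,e^{\pair{w}{uw}-\norm{w}^2}\qquad(u\in H).
\end{equation}
\end{definition}

Note that $|F_{w,\chi}(u)|=e^{-\norm{uw-w}^2/2}$. If $\Pi_\chi$ denotes the projection onto the vectors that transform by $\chi$, then
\begin{equation}\label{eq:expand}
\int_HF_{w,\chi}(u)\ed u=e^{-\norm{w}^2}\sum_{k\ge0}\frac{1}{k!}\norm{\Pi_\chi w^{\otimes k}}^2\ge0 .
\end{equation}

\begin{lemma}\label{lem:positive}
There is an integer $k_H\ge1$ such that $\int_HF_{w,\chi}>0$ whenever $(w,\chi)$ is balanced and $\chi$ is the $k_H$th power of a character.
\end{lemma}
\begin{proof}
Say that a polynomial $f$ on $W$ has weight $\chi$ if $f(hz)=\chi(h)f(z)$ for all $h\in H$. By \eqref{eq:expand} it suffices to find such an $f$ with $f(w)\ne0$.

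Let $H$ act on $W\oplus\CC$ by $h(z,t)=(hz,\overline{\chi(h)}t)$. Since the pair is balanced, the $H_\CC$-orbit of $(w,1)$ is closed. Hence some invariant polynomial vanishes on $W\oplus0$ but not at $(w,1)$. Expanding it in $t$ gives a polynomial of weight $\chi^k$, with $k\ge1$, that does not vanish at $w$.

The polynomials that have a weight span the algebra of invariants of the closed commutator subgroup of $H$. Fix finitely many generators $f_j$ of this algebra, with weights $\chi_j$, and write the finitely generated character group $\hat H$ additively. Some monomial in the $f_j$ of weight $k\chi$ is nonzero at $w$. Thus $\chi$ lies in the cone in $\hat H\otimes\mathbb{Q}$ spanned by the $\chi_j$ with $f_j(w)\ne0$.

Suppose that $\chi=k_H\chi'$. By Carath\'eodory's theorem, $\chi'=\sum q_j\chi_j$ in $\hat H\otimes\mathbb{Q}$, where the $q_j$ are nonnegative rationals and the sum runs over a linearly independent subfamily of these $\chi_j$. The denominators of the $q_j$ divide an integer $D$ that depends only on the generators. If $k_H$ is $D$ times the order of the torsion subgroup of $\hat H$, then $\chi=\sum k_Hq_j\chi_j$ holds in $\hat H$. So $f=\prod f_j^{k_Hq_j}$ has the required properties.
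\end{proof}

\section{Uniform estimates}\label{sec:bounds}

\subsection{Tilted states}\label{sec:tilt}

Let $x_0\in\chamber$ with $I_\rho(x_0)<\infty$. Choose $b_j=\exp(Y_j/2)n_j$ approaching the supremum in \eqref{eq:rate} with $h=e$, and put
\begin{equation}
Z_j=\Tr\pi(b_j)^*\rho\pi(b_j),\qquad\rho_j=Z_j^{-1}\pi(b_j)^*\rho\pi(b_j).
\end{equation}
After passing to a subsequence, $\rho_j$ converges to a tilted state $\sigma$. The first assertion of the next lemma is known from \cite{bcv,fw}. The second is a change of measure in which the weight only has to be correct on average.

\begin{lemma}\label{lem:tilt}
We have $J(\sigma)=x_0$. If $(m,\lambda)$ is a finitely supported random element of $\NN_{>0}\times\Lambda_+$ with $\EE\lambda=(\EE m)x_0$, then
\begin{equation}\label{eq:tilt}
\EE\ln P_\rho(m,\lambda)=\EE\ln P_\sigma(m,\lambda)-(\EE m)I_\rho(x_0),
\end{equation}
where both sides may equal $-\infty$.
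\end{lemma}
\begin{proof}
For $b=\exp(Y/2)n$, inserting $b_jb$ in \eqref{eq:rate} gives
\begin{equation}
I_\rho(x_0)\ge\big(\pair{x_0}{Y_j}-\ln Z_j\big)+\pair{x_0}{Y}-\ln\Tr\pi(b)^*\rho_j\pi(b).
\end{equation}
Letting $j\to\infty$ shows that $I_\sigma(x_0)=0$. Choose $\xi$ with $\xi_0=1$ and $\lambda(\xi)=x_0$. By \eqref{eq:shift}, the infimum defining $\Phi_{w^\sigma}(\xi)$ is attained at $g=e$. Differentiating in the directions $i\fk$ gives $\sum\xi_iJ(w_i^\sigma)=0$, that is, $J(\sigma)=x_0$.

Since $b_jp_{\lambda,\cK}b_j^*=e^{\pair{\lambda}{Y_j}}p_{\lambda,\cK}$, we have
\begin{equation}\label{eq:onetilt}
\ln P_\rho(m,\lambda)=\ln P_{\rho_j}(m,\lambda)-\big(\pair{\lambda}{Y_j}-m\ln Z_j\big).
\end{equation}
Take expectations and let $j\to\infty$, using that $P_\rho(m,\lambda)$ is continuous in the state.
\end{proof}

Identity \eqref{eq:onetilt} holds for any element $b_j$ of this form, and $P_{\rho_j}\le1$. Hence $P_\rho(m,\lambda)=0$ whenever $I_\rho(\lambda/m)=\infty$. The lemma also shows that $I_\rho$ is infinite outside a bounded set that does not depend on $\rho$.

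\begin{example}[Discontinuity of the rate function]\label{ex:discontinuous}
For the standard representation of $U(k)$ and a nonincreasing probability vector $x_0=(x_1,\dots,x_k)$, Keyl's formula \cite[Theorem 3.2]{keyl} reads
\begin{equation}
I_\rho(h\cdot x_0)=\sum_{i=1}^kx_i\ln x_i-\sum_{i=1}^k(x_i-x_{i+1})\ln\minor_i(\rho_h).
\end{equation}
Here $\minor_i$ is the $i$th leading principal minor, $x_{k+1}=0$, and $0\ln0=0$. Take $k=3$ and $\rho=\diag(\frac12,\frac12,0)$. Let $h_\epsilon$ fix the first basis vector and rotate the other two through an angle with squared cosine $e^{-1/\epsilon}$. The first two minors of $\rho_{h_\epsilon}$ are $\frac12$ and $\frac14e^{-1/\epsilon}$. So at $x_\epsilon=h_\epsilon\cdot(1-\epsilon,\epsilon,0)$ we get
\begin{equation}
I_\rho(x_\epsilon)=(1-\epsilon)\ln(1-\epsilon)+\epsilon\ln\epsilon+\ln2+1\longrightarrow1+\ln2
\end{equation}
as $\epsilon\to0$. But $x_\epsilon\to\diag(1,0,0)$, where $I_\rho$ equals $\ln2$.
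\end{example}

\subsection{An integral over a compact group}\label{sec:integral}

In this subsection $L$ is any compact Lie group, with an invariant inner product on its Lie algebra $\mathfrak{l}$, and $W$ is a unitary representation of $L$. Let $Q_w$ be the quadratic form $X\mapsto\norm{Xw}^2$ on $\mathfrak{l}$.

\begin{proposition}\label{prop:integral}
There are $k_0\ge1$ and $c,C>0$, depending only on $L$, $W$ and the inner product, such that every balanced pair $(w,\chi)$ satisfies
\begin{equation}\label{eq:normalised}
\sqrt{\det(\id+Q_w)}\int_LF_{w,\chi}(u)\ed u\le C .
\end{equation}
If $\chi$ is the $k_0$th power of a character, then the left hand side is at least $c$.
\end{proposition}

We first separate the scales of a sequence of vectors. Below, $\RR$-orthogonal means orthogonal for the real part of the inner product.

\begin{lemma}\label{lem:scales}
Let $(w_n)$ be a sequence in $W$. After passing to a subsequence and moving each $w_n$ within its $L$-orbit, there are orthonormal vectors $e_1,\dots,e_s$, $s\ge0$, with the following properties. Let $H_0=L$, let $H_j$ be the stabiliser of $e_j$ in $H_{j-1}$, and let $\eta_{n,j}$ be the component of $w_n$ orthogonal to the fixed space $W^{H_j}$. Put $t_{n,j}=\norm{\eta_{n,j-1}}$ and $M_j=\fh_{j-1}e_j$. Then
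\begin{enumerate}[(a)]
\item\label{it:a} $t_{n,j}\to\infty$ and $\eta_{n,j-1}/t_{n,j}\to e_j$ for $1\le j\le s$;
\item\label{it:b} $\eta_{n,j-1}$ is $\RR$-orthogonal to $M_j$ for $1\le j\le s$;
\item\label{it:c} $\eta_{n,s}$ converges to a vector $\eta$.
\end{enumerate}
The real subspaces $M_1,\dots,M_s$ are $H_s$-invariant, and they are $\RR$-orthogonal to each other and to $\eta$.
\end{lemma}
\begin{proof}
Suppose that $e_1,\dots,e_{j-1}$ have been chosen. If $\eta_{n,j-1}$ has a convergent subsequence, pass to it and stop with $s=j-1$. Otherwise $t_{n,j}\to\infty$, and along a subsequence $\eta_{n,j-1}/t_{n,j}$ converges to a unit vector $e_j$. This vector is orthogonal to $W^{H_{j-1}}$, which contains $e_1,\dots,e_{j-1}$. The process therefore stops after at most $\dim W$ steps.

Replace $w_n$ by $u_nw_n$, where $u_n\in H_{j-1}$ minimises the distance from $u_n\eta_{n,j-1}/t_{n,j}$ to $e_j$. This preserves \ref{it:a}, and the first order condition for the minimum is \ref{it:b}. For $i<j$, the element $u_n$ lies in $H_i$, so it fixes $e_i$ and preserves $M_i$ and $W^{H_{i-1}}$. The properties obtained at earlier steps are therefore unaffected.

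Finally, $M_j$ and its $\RR$-orthogonal complement $M_j^\perp$ are $H_j$-invariant. For $i\ge j$, the vector $\eta_{n,i}$ equals $\eta_{n,j-1}$ minus its average over $H_i$, so it lies in $M_j^\perp$. It follows that $\eta\in M_j^\perp$. For $j\le i<s$ it also follows that $e_{i+1}\in M_j^\perp$, and hence $M_{i+1}\subseteq M_j^\perp$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:integral}]
Let $k_0$ be a common multiple of the integers $k_H$ of Lemma~\ref{lem:positive} for the action of $H$ on $W$, as $H$ ranges over the stabilisers in $L$ of points of $W^{\oplus\dim W}$. This is possible because these subgroups form finitely many conjugacy classes.

It suffices to prove that every sequence $(w_n,\chi_n)$ of balanced pairs has a subsequence along which the left hand side of \eqref{eq:normalised} has a finite limit, and that this limit is positive if all $\chi_n$ are $k_0$th powers. Moving $w$ within its orbit changes neither this quantity nor the balance condition. So we may assume the conclusion of Lemma~\ref{lem:scales}.

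Write $H=H_s$ and $F_n=F_{w_n,\chi_n}$. For $Z\in\fh$ we have $T_e\chi_n(Z)=\pair{\eta_{n,s}}{Z\eta_{n,s}}$, which is bounded in $n$. Only finitely many characters of $H$ have their derivative in a given bounded set. We may thus assume that $\chi_n|_H=\psi$ for all $n$, and then $(\eta,\psi)$ is balanced for $H$.

\emph{Step 1: coordinates.} Let $\mathfrak{m}_j$ be the orthogonal complement of $\fh_j$ in $\fh_{j-1}$. Put $\mathfrak{m}=\bigoplus\mathfrak{m}_j$ and $M=\bigoplus M_j$. The map
\begin{equation}
Y=(Y_1,\dots,Y_s)\longmapsto y=\sum_jy_j,\qquad y_j=Y_je_j,
\end{equation}
is an isomorphism from $\mathfrak{m}$ to $M$. Since $Y_jw_n=Y_j\eta_{n,j-1}$, property \ref{it:a} gives
\begin{equation}\label{eq:ylimit}
Y_jw_n/t_{n,j}\to y_j .
\end{equation}
The derivative of a character vanishes on commutators. Hence $\pair{w_n}{[X,X']w_n}=0$, which says that $\pair{Xw_n}{X'w_n}$ is real for all $X,X'\in\mathfrak{l}$. By \eqref{eq:ylimit}, the inner product is real on $M$.

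Define
\begin{equation}
\Psi_n(Y,h)=e^{Y_1/t_{n,1}}\cdots e^{Y_s/t_{n,s}}h\quad(Y\in\mathfrak{m},\ h\in H),\qquad\theta_n=\prod_jt_{n,j}^{\dim\mathfrak{m}_j}.
\end{equation}
The map $(X_1,\dots,X_s)\mapsto e^{X_1}\cdots e^{X_s}H$ is a chart of $L/H$ near the base point. So for $Y$ in any fixed ball and large $n$, the map $\Psi_n$ is injective. It pulls back $\theta_n\ed u$ to $\ed Y\ed h$ times a density that converges uniformly to a positive constant.

\emph{Step 2: localisation.} Let $U_n(\varrho)=\{u\in L\mid\norm{uw_n-w_n}\le\varrho\}$. We claim that for each $\varrho$ there is $\varrho'$ such that
\begin{equation}\label{eq:cover}
U_n(\varrho)\subseteq\{\Psi_n(Y,h)\mid\norm{Y}\le\varrho',\ h\in H\}\quad\text{for all large }n .
\end{equation}
In this step constants may depend on the $e_j$. Let $u\in H_{j-1}\cap U_n(\varrho)$, so that $\norm{u\eta_{n,j-1}-\eta_{n,j-1}}\le\varrho$. The nearest point retraction onto the orbit $H_{j-1}e_j$ is equivariant and Lipschitz on a small invariant tubular neighbourhood. By \ref{it:a} and \ref{it:b}, it maps $\eta_{n,j-1}/t_{n,j}$ to $e_j$ for large $n$. Therefore $\norm{ue_j-e_j}\le C\varrho/t_{n,j}$. It follows that $u=e^{Y_j/t_{n,j}}u'$ with $Y_j\in\mathfrak{m}_j$, $\norm{Y_j}\le C\varrho$ and $u'\in H_j$. Moreover
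\begin{equation}
\norm{u'w_n-w_n}\le\varrho+\norm{Y_jw_n}/t_{n,j}\le C\varrho .
\end{equation}
Applying this for $j=1,\dots,s$ proves \eqref{eq:cover}. In particular, the Haar measure of $U_n(1)$ is $O(\theta_n^{-1})$.

A $1$-separated subset of a ball of radius $\varrho$ in $W$ has at most $(2\varrho+1)^{2\dim W}$ points. Choosing a maximal such subset of $U_n(\varrho)w_n$ shows that $U_n(\varrho)$ is covered by that many left translates of $U_n(1)$. Since $|F_n(u)|=e^{-\norm{uw_n-w_n}^2/2}$, we obtain, for integers $\varrho\ge1$,
\begin{equation}\label{eq:tail}
\limsup_{n\to\infty}\theta_n\int_{L\setminus U_n(\varrho)}|F_n|\le C\sum_{k\ge\varrho}(2k+3)^{2\dim W}e^{-k^2/2}.
\end{equation}
The right hand side tends to zero as $\varrho\to\infty$.

\emph{Step 3: the limiting integrand.} A direct calculation gives
\begin{equation}\label{eq:cocycle}
F_n(uu')=F_n(u)F_n(u')\exp\pair{u^{-1}w_n-w_n}{u'w_n-w_n}.
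\end{equation}
Let $X=Y_j/t_{n,j}$. Then $X\to0$ and $Xw_n\to y_j$, so $e^{\pm X}w_n-w_n\to\pm y_j$. The balance condition cancels the linear term in the exponent of $F_n(e^X)$, leaving
\begin{equation}
F_n(e^X)=\exp\Big(-\sum_{k\ge2}\frac{\pair{Xw_n}{X^{k-2}Xw_n}}{k!}\Big)\longrightarrow e^{-\norm{y_j}^2/2}.
\end{equation}
For $h\in H$ we have $hw_n-w_n\to h\eta-\eta$ and $F_n(h)\to F_{\eta,\psi}(h)$. The $y_j$ are mutually orthogonal, so repeated use of \eqref{eq:cocycle} gives
\begin{equation}
F_n(\Psi_n(Y,h))\longrightarrow F_\infty(y,h)=F_{\eta,\psi}(h)\exp\Big(-\tfrac12\norm{y}^2-\pair{y}{h\eta-\eta}\Big).
\end{equation}
This function is integrable on $M\times H$. By bounded convergence on balls, together with \eqref{eq:cover} and \eqref{eq:tail}, the sequence $\theta_n\int_LF_n$ converges to a positive multiple of $\int_H\int_MF_\infty\ed y\ed h$.

\emph{Step 4: positivity.} The inner product is real on $M$, so $W=M\oplus iM\oplus W'$, where $W'$ is the orthogonal complement of the complex span of $M$. All three summands are $H$-invariant. As $\eta$ is $\RR$-orthogonal to $M$, we can write $\eta=i\epsilon+\eta'$ with $\epsilon\in M$ and $\eta'\in W'$. Then
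\begin{equation}
\int_Me^{-\norm{y}^2/2-i\pair{y}{h\epsilon-\epsilon}}\ed y=(2\pi)^{\dim M/2}e^{\pair{\epsilon}{h\epsilon}-\norm{\epsilon}^2}.
\end{equation}
Consequently
\begin{equation}
\int_MF_\infty(y,h)\ed y=(2\pi)^{\dim M/2}F_{\zeta,\psi}(h),\qquad\zeta=\sqrt2\,i\epsilon+\eta'.
\end{equation}
For $Z\in\fh$ the number $\pair{\epsilon}{Z\epsilon}$ is both real and purely imaginary, so it vanishes. Thus $\pair{\zeta}{Z\zeta}=\pair{\eta}{Z\eta}$, and $(\zeta,\psi)$ is balanced for $H$. The group $H$ is the stabiliser of $(e_1,\dots,e_s)$. If the $\chi_n$ are $k_0$th powers, then so is $\psi$, and Lemma~\ref{lem:positive} gives $\int_HF_{\zeta,\psi}>0$.

\emph{Step 5: the determinant.} Substitute $X=\sum_jY_j/t_{n,j}+Z$, with $Z\in\fh$, in the form $\norm{X}^2+\norm{Xw_n}^2$. The resulting form in $(Y,Z)$ has determinant $\theta_n^{-2}\det(\id+Q_{w_n})$. It converges to $\norm{Z}^2+\norm{y+Z\eta}^2$, which is positive definite. Hence $\theta_n^{-1}\sqrt{\det(\id+Q_{w_n})}$ has a finite positive limit. Together with Steps 3 and 4 this proves the proposition.
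\end{proof}

\subsection{Local estimate}\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The case $I_\rho(\lambda/m)=\infty$ was settled in Section~\ref{sec:tilt}. Otherwise, Lemma~\ref{lem:tilt} for a constant pair gives
\begin{equation}\label{eq:exacttilt}
P_\rho(m,\lambda)=e^{-mI_\rho(\lambda/m)}P_\sigma(m,\lambda),\qquad J(\sigma)=\lambda/m .
\end{equation}
Let $L=K\times U(1)^{l+1}$ act on $W=\bigoplus_{i=0}^lW_i$, with the $i$th circle acting on $W_i$ by scalars. Let $k_0$ be given by Proposition~\ref{prop:integral}. Choose $n\in\NN^{l+1}$ with $n_0=m$ and $\lambda(n)=\lambda$. Under the divisibility hypothesis, choose it in $k_0\NN^{l+1}$.

With $w=w^\sigma$ we have $\sum n_iJ(w_i)=0$. So $\tilde w=(\sqrt{n_i}\,w_i)_i$ and $\chi(u,z)=\prod z_i^{n_i}$ form a balanced pair. Integration over the circles and Stirling's formula give
\begin{equation}
\int_LF_{\tilde w,\chi}=A_w(n)\prod_i\frac{n_i^{n_i}e^{-n_i}}{n_i!}\asymp A_w(n)\prod_i(1+n_i)^{-1/2}.
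\end{equation}
For $X\in\fk$ and $\phi\in\RR^{l+1}$, put $\phi_j'=\phi_j-i\pair{w_j}{Xw_j}\in\RR$. Then
\begin{equation}
Q_{\tilde w}(X,i\phi)=\sum_jn_j\big(V_{w_j}(X)+\phi_j'^2\big)=(mV_\sigma+V_\lambda)(X)+\sum_jn_j\phi_j'^2 .
\end{equation}
The substitution $(X,\phi)\mapsto(X,\phi')$ has determinant one, and it and its inverse are uniformly bounded. Therefore
\begin{equation}
\det(\id+Q_{\tilde w})\asymp\det(\id+mV_\sigma+V_\lambda)\prod_i(1+n_i).
\end{equation}
Proposition~\ref{prop:integral}, \eqref{eq:shift} and \eqref{eq:exacttilt} now give the upper bound and the first inequality in \eqref{eq:locallower}. The latter shows that $\cH_\lambda$ occurs in $\cH^{\otimes m}$, so the second inequality follows from \eqref{eq:polybounds}.
\end{proof}

From now on $k_0$ denotes the integer in Theorem~\ref{thm:local}.

\begin{example}
For the standard representation of $U(k)$ and $\rho=\sigma=\diag(\lambda/m)$, one finds
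\begin{equation}
\sqrt{\det(\id+mV_\sigma+V_\lambda)}\asymp m^{-1/2}\prod_{i=1}^k(1+\lambda_i)^{k-i+1/2}.
\end{equation}
Here $P_\rho(m,\lambda)$ is the number of standard Young tableaux of shape $\lambda$ times $\prod_i(\lambda_i/m)^{\lambda_i}$. Theorem~\ref{thm:local} then agrees with the estimate obtained from the hook length formula and Stirling's formula.
\end{example}

\subsection{Upper bound}\label{sec:upper}

The integral in part~\ref{it:upper} is an analogue of Shtarkov's sum \cite{shtarkov}. We bound it by a sum over the weight lattice.

\begin{proof}[Proof of part~\ref{it:upper} of Theorem~\ref{thm:main}]
The density in \eqref{eq:mu} vanishes wherever $I_\rho$ is infinite. By \eqref{eq:exacttilt} and \eqref{eq:polybounds},
\begin{equation}\label{eq:shtarkov}
\int e^{mI_\rho}\ed\mu_m\le Cm^{(d-r)/2}\sum_\lambda\ \sup_{J(\sigma)=\lambda/m}P_\sigma(m,\lambda),
\end{equation}
where the sum is over the highest weights in $\cH^{\otimes m}$. It remains to bound this sum by $Cm^{r/2}$.

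Fix $\lambda$ and $\sigma$. For each weight $s$ of $\cH$, let $q_s$ be the probability of its weight space in the state $\sigma$, and put $\tilde s=(s,1)$. Then $\sum mq_s\tilde s=(\lambda,m)$. Also $P_\sigma(m,\lambda)$ is at most the probability $p$ that $m$ independent samples from $q$ sum to $\lambda$.

Apply Proposition~\ref{prop:integral} to $T\times U(1)$ acting with the weights $\tilde s$, to the vector $(\sqrt{mq_s})_s$, and to the character $(\lambda,m)$. The integral equals $p\,m^me^{-m}/m!$, so
\begin{equation}
p\le C\sqrt m\,\det\Big(\id+\sum_smq_s\,\tilde s\otimes\tilde s\Big)^{-1/2}.
\end{equation}
The vector $mq$ belongs to the polytope $\{y\ge0\mid\sum y_s\tilde s=(\lambda,m)\}$, which has a bounded number of vertices. Hence $mq\ge cy$ for some vertex $y$. If $\kappa$ is the support of $y$, then the $\tilde s$ with $s\in\kappa$ are linearly independent, and $|\kappa|\le r+1$. Completing them to a basis shows that the determinant is at least $c\prod_{s\in\kappa}(1+y_s)$.

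The $y_s$ sum to $m$, they lie in $D^{-1}\NN$ for a fixed integer $D$, and they determine $\lambda$. The largest $y_s$ is at least $m/(r+1)$ and is determined by the others. Summing over $\kappa$ and $y$, we find that the sum in \eqref{eq:shtarkov} is at most
\begin{equation}
C\sqrt m\cdot m^{-1/2}\Big(\sum_{t\in D^{-1}\NN,\ t\le m}(1+t)^{-1/2}\Big)^r\le Cm^{r/2}.\qedhere
\end{equation}
\end{proof}

\subsection{Rounding to the lattice}\label{sec:round}

The slope of the rate function is unbounded, so we cannot simply replace $mx_0$ by the nearest point of $k_0\Lambda_+$. We round at random instead, preserving the mean. The proof uses the fact, familiar from the theory of fibre polytopes \cite{bs}, that the fibres of a linear projection of a polyhedral cone are Minkowski additive over each chamber.

\begin{lemma}\label{lem:round}
There are constants $C_0,C_1>0$ with the following property. Let $\xi\in\RR_{\ge0}^{l+1}$, and let $w$ be a tuple of unit vectors with $\sum\xi_iJ(w_i)=0$. Then there is a random vector $n\in k_0\NN^{l+1}$ such that
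\begin{equation}
\EE n=\xi,\qquad\norm{n-\xi}_\infty\le C_0,\qquad\EE\,\Phi_w(n)\ge-C_1 .
\end{equation}
\end{lemma}
\begin{proof}
Consider arrays $y=(y_{i,s})$, where $0\le i\le l$ and $s$ is a weight of $W_i$. Put
\begin{equation}
\mathcal{P}=\Big\{y\ge0\ \Big|\ \sum_{i,s}y_{i,s}s=0\Big\},\qquad(\Gamma y)_i=\sum_sy_{i,s}.
\end{equation}
The cone $\mathcal{P}$ is generated by finitely many nonzero integer vectors $u_k$. For $h\in K$, let $p_{i,s}$ be the squared norm of the weight $s$ component of $hw_i$. The hypothesis implies that
\begin{equation}\label{eq:array}
y_{i,s}=\xi_ip_{i,s}\qquad\text{satisfies}\qquad y\in\mathcal{P},\quad\Gamma y=\xi .
\end{equation}

For each index set $\kappa$ such that the $\Gamma u_k$, $k\in\kappa$, are linearly independent, let $\mathcal{C}_\kappa$ be the cone they span. At least one of these cones contains $\xi$. Let $\mathcal{C}$ be the intersection of all that do. It is one of finitely many rational polyhedral cones, and for each of these we fix generators $\nu_a\in\NN^{l+1}$.

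Write $\xi=\sum z_a\nu_a$ with $z_a\ge0$. Round each $z_a$ at random to one of the two adjacent multiples $z_a'$ of $k_0$, in such a way that $\EE z_a'=z_a$. Set $n=\sum z_a'\nu_a$. The first two assertions are clear.

We claim that every $y\in\mathcal{P}$ with $\Gamma y=\xi$ can be written as
\begin{equation}\label{eq:minkowski}
y=\sum_az_ay^a\qquad\text{with }y^a\in\mathcal{P}\text{ and }\Gamma y^a=\nu_a .
\end{equation}
Indeed, $y=\sum c_ku_k$ for a point $(c_k)$ of the polytope $\{c\ge0\mid\sum c_k\Gamma u_k=\xi\}$. By convexity it suffices to treat the vertices of this polytope. The support $\kappa$ of a vertex indexes linearly independent vectors $\Gamma u_k$, and $\xi\in\mathcal{C}_\kappa$. So each $\nu_a$ lies in $\mathcal{C}_\kappa$, and it has a unique preimage $y^a$ in the cone spanned by the $u_k$, $k\in\kappa$. Since $\Gamma$ is injective on their span, \eqref{eq:minkowski} follows.

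Let $D(t'\|t)=t'\ln(t'/t)-t'+t\ge0$, with $D(0\|0)=0$. This function is convex and homogeneous of degree one, hence subadditive. Given $g\in G$, write $g=k\exp(Y/2)h$ with $k,h\in K$ and $Y\in\mathfrak{a}$. Take $y$ from \eqref{eq:array}, decompose it as in \eqref{eq:minkowski}, and put $y'=\sum z_a'y^a$. Then $y'\in\mathcal{P}$ and $\Gamma y'=n$, and $y'$ vanishes wherever $y$ does.

We have $\norm{gw_i}^2=\sum_sp_{i,s}e^{\pair{s}{Y}}$. Jensen's inequality with the weights $y'_{i,s}/n_i$ gives
\begin{equation}
\begin{split}
\sum_in_i\ln\norm{gw_i}^2
&\ge\sum_{i,s}y'_{i,s}\Big(\pair{s}{Y}-\ln\frac{y'_{i,s}}{n_ip_{i,s}}\Big)\\
&=\sum_iD(n_i\|\xi_i)-\sum_{i,s}D(y'_{i,s}\|y_{i,s})\\
&\ge-\sum_a\norm{\nu_a}_1D(z_a'\|z_a),
\end{split}
\end{equation}
where terms with $y'_{i,s}=0$ are omitted in the first line. The last expression does not depend on $g$, so it is a lower bound on $\Phi_w(n)$. Finally, for $z_a>0$ we have $\EE D(z_a'\|z_a)\le\EE(z_a'-z_a)^2/z_a\le k_0$, and for $z_a=0$ the term vanishes.
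\end{proof}

\begin{proposition}\label{prop:nearby}
Let $\rho$ be a state, let $x_0\in\chamber$ with $I_\rho(x_0)<\infty$, and let $m>2C_0$. There are an integer $m'$ with $m-2C_0\le m'\le m$ and a weight $\lambda\in\Lambda_+$ with $\norm{\lambda-mx_0}\le C$ such that
\begin{equation}
P_\rho(m',\lambda)\ge c\dim\cH_\lambda\,m^{-d/2}e^{-mI_\rho(x_0)}.
\end{equation}
\end{proposition}
\begin{proof}
Let $\sigma$ be a tilted state of $\rho$ at $x_0$. Choose $\xi\ge0$ with $\xi_0=m-C_0$ and $\lambda(\xi)=\xi_0x_0$. Since $J(\sigma)=x_0$, Lemma~\ref{lem:round} applies to $\xi$ and $w^\sigma$. Every value of the resulting random vector $n$ satisfies $0<m-2C_0\le n_0\le m$. It also satisfies $\norm{\lambda(n)-mx_0}\le C$, because $x_0$ is bounded.

Apply \eqref{eq:locallower} to the state $\sigma$ and use \eqref{eq:shift}. This gives
\begin{equation}
\EE\ln\frac{P_\sigma(n_0,\lambda(n))}{\dim\cH_{\lambda(n)}}\ge\ln c-\frac d2\ln m+\EE\,\Phi_{w^\sigma}(n)\ge\ln c-\frac d2\ln m-C_1 .
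\end{equation}
By \eqref{eq:tilt}, replacing $\sigma$ by $\rho$ lowers the left hand side by exactly $\xi_0I_\rho(x_0)$, which is at most $mI_\rho(x_0)$. Some value of $n$ does at least as well as the expectation. Take $m'=n_0$ and $\lambda=\lambda(n)$ for this value.
\end{proof}

\subsection{Lower bound}\label{sec:lower}

We still have to pass from the density at one point to the measure of a ball, and from $m'$ copies to $m$. One operator inequality does both.

Choose root vectors $X_{\pm\alpha}$, $\alpha>0$, that are dual under the invariant form. For $\nu\in\Lambda_+$ put
\begin{equation}
\nu_\alpha=1+(\nu,\alpha),\qquad f_\alpha=X_{-\alpha}/\nu_\alpha .
\end{equation}

\begin{lemma}\label{lem:cauchy}
There is $R_0>0$, and for each $j\ge0$ there is a constant $C$, such that for all $\nu\in\Lambda_+$, all positive roots $\alpha_1,\dots,\alpha_j$ and all $\psi\in\cH_\nu$,
\begin{equation}
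|\pair{\psi}{f_{\alpha_1}\cdots f_{\alpha_j}v_\nu}|^2\le C\dim\cH_\nu\,\pair{\psi}{E_{\cH_\nu}(B_{R_0}(\nu))\psi}.
\end{equation}
\end{lemma}
\begin{proof}
Fix an order of the positive roots. For $z$ in the unit polydisc $\mathbb{D}$, let $g(z)=\prod_{\alpha>0}\exp(z_\alpha f_\alpha)$. Write $\nu=\sum n_i\omega_i$ and consider an index with $n_i\ge1$. Each factor of $g(z)$ is uniformly bounded on $\cH_{\omega_i}$. It fixes $v_{\omega_i}$ if $(\omega_i,\alpha)=0$. Otherwise $\nu_\alpha\ge cn_i$, and the factor equals $\id+O(1/n_i)$. Thus $g(z)v_{\omega_i}=v_{\omega_i}+O(1/n_i)$, and this vector has norm at least one. Taking the tensor product, we get
\begin{equation}\label{eq:inball}
\norm{g(z)v_\nu}\le C,\qquad J\Big(\frac{g(z)v_\nu}{\norm{g(z)v_\nu}}\Big)\in B_{R_0}(\nu),
\end{equation}
with $C$ and $R_0$ independent of $\nu$ and $z$.

The map $z\mapsto\prod\exp(z_\alpha X_{-\alpha})B$ is a chart of $G/B=K/T$. In this chart the invariant measure has a continuous positive density, which is bounded below on $\mathbb{D}$. Rescale $z_\alpha$ by $1/\nu_\alpha$ and use \eqref{eq:inball} to obtain
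\begin{equation}
\pair{\psi}{E_{\cH_\nu}(B_{R_0}(\nu))\psi}\ge c\dim\cH_\nu\prod_{\alpha>0}\nu_\alpha^{-2}\int_{\mathbb{D}}|\pair{\psi}{g(z)v_\nu}|^2\ed z .
\end{equation}
By \eqref{eq:weyl}, the factor in front of the integral is at least $c/\dim\cH_\nu$. Distinct monomials in $z$ are orthogonal on $\mathbb{D}$. This proves the assertion for products of the $f_\alpha$ taken in the fixed order.

If $\alpha+\beta$ is a root, then $\nu_{\alpha+\beta}\le\nu_\alpha\nu_\beta$, so $[f_\alpha,f_\beta]$ is a bounded multiple of $f_{\alpha+\beta}$. Otherwise the commutator is zero. Any product of length $j$ is therefore a linear combination, with bounded coefficients, of ordered products of length at most $j$.
\end{proof}

\begin{proposition}\label{prop:smooth}
For every unitary representation $\cL$ of $K$ there are $R_1,c>0$ such that, for all unitary representations $\cK$ and all $\lambda\in\Lambda_+$,
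\begin{equation}
E_{\cK\otimes\cL}\big(B_{R_1}(\lambda)\big)\ge\frac{c}{\dim\cH_\lambda}\,p_{\lambda,\cK}\otimes\id_\cL .
\end{equation}
\end{proposition}
\begin{proof}
Both sides respect direct sums, and the left hand side is positive, so we may take $\cK=\cH_\lambda$. The representation $\cH_\lambda\otimes\cL$ is an orthogonal sum of at most $\dim\cL$ irreducible representations $\cH_\nu$. For each of them $\nu-\lambda$ is a weight of $\cL$. In particular $\dim\cH_\nu\le C\dim\cH_\lambda$, and $B_{R_0}(\nu)\subseteq B_{R_1}(\lambda)$ for a suitable $R_1$.

Let $\epsilon\in\cL$ be a unit weight vector, and let $\phi\neq0$ be the component of $v_\lambda\otimes\epsilon$ in one summand $\cH_\nu$. Its weight is $\nu-\beta$, where $\beta$ is a sum of positive roots and lies in a finite set that depends only on $\cL$. The raising operators annihilate $v_\lambda$, so
\begin{equation}\label{eq:raising}
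\norm{X_{\alpha_j}\cdots X_{\alpha_1}\phi}\le\norm{X_{\alpha_j}\cdots X_{\alpha_1}\epsilon}\le C .
\end{equation}

Let $\delta$ be half the sum of the positive roots. As in the proof of Freudenthal's formula, the Casimir operator gives
\begin{equation}
\Delta\,\phi=2\sum_{\alpha>0}X_{-\alpha}X_\alpha\phi,\qquad\Delta=\norm{\nu+\delta}^2-\norm{\nu-\beta+\delta}^2 .
\end{equation}
Suppose that $\beta\ne0$. Since $\norm{\nu-\beta}\le\norm{\nu}$, we have $\Delta\ge2(\delta,\beta)\ge c$. We also have $\Delta\ge2(\nu,\beta)-\norm{\beta}^2$. Together these give $\Delta\ge c(1+(\nu,\beta))$.

If $X_\alpha\phi\ne0$, then $\beta-\alpha$ is a possibly empty sum of positive roots, so $\Delta\ge c\nu_\alpha$. Thus $\phi=\sum_\alpha c_\alpha f_\alpha X_\alpha\phi$ with bounded coefficients $c_\alpha$. Apply the same argument to each $X_\alpha\phi$, and continue until the weight $\nu$ is reached. This takes a bounded number of steps. By \eqref{eq:raising}, it expresses $\phi$ as a linear combination, with bounded coefficients, of vectors $f_{\alpha_1}\cdots f_{\alpha_j}v_\nu$ with $j$ bounded.

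Now apply Lemma~\ref{lem:cauchy} in each summand. For every $\psi\in\cH_\lambda\otimes\cL$ we obtain
\begin{equation}
|\pair{\psi}{v_\lambda\otimes\epsilon}|^2\le C\dim\cH_\lambda\,\pair{\psi}{E_{\cH_\lambda\otimes\cL}(B_{R_1}(\lambda))\psi}.
\end{equation}
Summing over an orthonormal basis of weight vectors $\epsilon$ finishes the proof.
\end{proof}

\begin{proof}[Proof of part~\ref{it:lower} of Theorem~\ref{thm:main}]
We may assume that $I_\rho(x)<\infty$. After replacing $\rho$ by $\rho_h$, we may also assume that $x\in\chamber$. Both $x$ and the support of $\mu_m$ lie in a fixed bounded set. So for $m\le2C_0$ the ball has measure one once $R$ is large enough.

For $m>2C_0$, take $m'$ and $\lambda$ from Proposition~\ref{prop:nearby}. Apply Proposition~\ref{prop:smooth} with $\cK=\cH^{\otimes m'}$ and $\cL=\cH^{\otimes(m-m')}$. Only finitely many $\cL$ occur, so the constants can be chosen uniformly, and $B_{R_1}(\lambda)\subseteq B_R(mx)$ for a fixed $R$. Therefore
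\begin{equation}
\mu_m\big(B_{R/m}(x)\big)\ge c\,\frac{P_\rho(m',\lambda)}{\dim\cH_\lambda}\ge c\,m^{-d/2}e^{-mI_\rho(x)}.\qedhere
\end{equation}
\end{proof}

\subsection{Optimality}\label{sec:optimal}

The maximally mixed state shows that Theorem~\ref{thm:main} can be improved only in its constants.

\begin{proposition}\label{prop:optimal}
Let $\rho=\id/\dim\cH$. For all large $m$ the following hold.
\begin{enumerate}[(i)]
\item $\int e^{mI_\rho}\ed\mu_m\ge cm^{d/2}$.
\item For any fixed $R'>0$ there is $x$ with $I_\rho(x)<\infty$ and $\mu_m(B_{R'/m}(x))\le C'm^{-d/2}e^{-mI_\rho(x)}$, where $C'$ does not depend on $m$.
\item If $d>0$, there is $x$ with $I_\rho(x)<\infty$ and $\mu_m(B_{c/m}(x))=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
In a suitably ordered orthonormal weight basis, $\pi(b)$ is triangular. So the supremum over $N$ in \eqref{eq:rate} is attained at the identity, as observed in \cite{bcv}. Hence $I_\rho(h\cdot x_0)$ is the Cram\'er transform at $x_0$ of the distribution of the weights of $\cH$, counted with multiplicity. On the affine span of the weights, this transform is smooth near their mean $J(\rho)$, where it attains its minimum value zero.

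Let $\mathcal{A}$ be the affine space of those $x\in i\fk^*$ that agree with $J(\rho)$ on $\fk_0$. It has dimension $d$, is $K$-invariant, and contains the support of $\mu_m$. Its intersection with $i\mathfrak{t}^*$ is the affine span of the weights. The map $h\cdot x_0\mapsto x_0$ is $1$-Lipschitz and fixes $J(\rho)$. So on a neighbourhood $U$ of $J(\rho)$ in $\mathcal{A}$, the function $I_\rho$ is Lipschitz and satisfies $I_\rho(x)\le C\norm{x-J(\rho)}^2$.

For (i), choose $cm^d$ disjoint balls of radius $R/m$ with centres in $\mathcal{A}$ whose intersections with $\mathcal{A}$ lie in $U$. On each of these intersections $mI_\rho$ varies by a bounded amount. By part~\ref{it:lower} of Theorem~\ref{thm:main}, each ball contributes at least $cm^{-d/2}$ to the integral.

For (ii), there are at least $c'm^{d/2}$ disjoint balls of radius $R'/m$ with centres in $\mathcal{A}$ within distance $m^{-1/2}$ of $J(\rho)$, where $c'>0$ depends on $R'$. At each centre $mI_\rho\le C$, and one of the balls has measure at most $1/(c'm^{d/2})$.

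For (iii), note that $d>0$ implies $r>0$. So $U\cap\chamber$ contains a segment, and for large $m$ this segment contains a point at distance at least $c/m$ from $\Lambda_+/m$. By the Lipschitz property above, this point is at distance at least $c/m$ from the support of $\mu_m$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{br} R.~R. Bahadur and R.~Ranga Rao. On deviations of the sample mean. \emph{Ann. Math. Statist.} 31 (1960).
\bibitem{bs} L.~J. Billera and B.~Sturmfels. Fiber polytopes. \emph{Ann. of Math.} 135 (1992).
\bibitem{bcv} A.~Botero, M.~Christandl and P.~Vrana. Large deviation principle for moment map estimation. \emph{Electron. J. Probab.} 26 (2021). arXiv:2004.14504.
\bibitem{bredon} G.~E. Bredon. \emph{Introduction to Compact Transformation Groups}. Academic Press, 1972.
\bibitem{brion} M.~Brion. Sur l'image de l'application moment. In \emph{Lecture Notes in Math.} 1296, Springer, 1987.
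\bibitem{clr} W.~Ceg\l a, J.~T. Lewis and G.~A. Raggio. The free energy of quantum spin systems and large deviations. \emph{Comm. Math. Phys.} 118 (1988).
\bibitem{csiszar} I.~Csisz\'ar. The method of types. \emph{IEEE Trans. Inform. Theory} 44 (1998).
\bibitem{duffield} N.~G. Duffield. A large deviation principle for the reduction of product representations. \emph{Proc. Amer. Math. Soc.} 109 (1990).
\bibitem{fw} C.~Franks and M.~Walter. Minimal length in an orbit closure as a semiclassical limit. arXiv:2004.14872.
\bibitem{galasso} A.~Galasso. Scaling limits for equivariant Szeg\H{o} kernels near a singular point of the moment map and applications to K\"ahler reduction. arXiv:2611.30311.
\bibitem{grootveld} A.~Grootveld. A quantum method of types. arXiv:2606.27442.
\bibitem{gmpw} A.~Grootveld, A.~Maloney, J.~Pollack and P.~Wu. The optimal rate function in covariant quantum state tomography. arXiv:2606.16948.
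\bibitem{kn} G.~Kempf and L.~Ness. The length of vectors in representation spaces. In \emph{Lecture Notes in Math.} 732, Springer, 1979.
\bibitem{keyl} M.~Keyl. Quantum state estimation and large deviations. \emph{Rev. Math. Phys.} 18 (2006).
\bibitem{kw} M.~Keyl and R.~F. Werner. Estimating the spectrum of a density operator. \emph{Phys. Rev. A} 64 (2001).
\bibitem{knapp} A.~W. Knapp. \emph{Lie Groups Beyond an Introduction}, second edition. Birkh\"auser, 2002.
\bibitem{mz} X.~Ma and W.~Zhang. Bergman kernels and symplectic reduction. \emph{Ast\'erisque} 318 (2008).
\bibitem{git} D.~Mumford, J.~Fogarty and F.~Kirwan. \emph{Geometric Invariant Theory}, third edition. Springer, 1994.
\bibitem{ness} L.~Ness. A stratification of the null cone via the moment map, with an appendix by D.~Mumford. \emph{Amer. J. Math.} 106 (1984).
\bibitem{paoletti} R.~Paoletti. The Szeg\H{o} kernel of a symplectic quotient. \emph{Adv. Math.} 197 (2005).
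\bibitem{shtarkov} Yu.~M. Shtarkov. Universal sequential coding of single messages. \emph{Problems Inform. Transmission} 23 (1987).
\bibitem{tz} T.~Tate and S.~Zelditch. Lattice path combinatorics and asymptotics of multiplicities of weights in tensor powers. \emph{J. Funct. Anal.} 217 (2004).
\bibitem{zhang} S.~Zhang. Geometric reductivity at Archimedean places. \emph{Internat. Math. Res. Notices} (1994).
\end{thebibliography}

\end{document}
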